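\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}

\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\dio}{\operatorname{dioph}}
\newcommand{\pole}{\operatorname{pole}}
\newcommand{\Pole}{\operatorname{Pole}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\Seq}{\operatorname{Seq}}
\newcommand{\chr}{\operatorname{char}}

\begin{document}

\title{Diophantine subsets of function fields in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

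Let $K$ be a field. A subset of $K^n$ is {\it diophantine} if it is the
projection of the set of solutions in some $K^{n+l}$ of finitely many
polynomial equations over $K$. For $n=1$ these are the sets
$$
\dio(X,\pi):=\pi\bigl(X(K)\bigr),
$$
where $X$ is a $K$-variety, not necessarily irreducible, and
$\pi:X\to\A^1$ is a morphism. The class of diophantine sets contains
$K\setminus\{0\}$ and is closed under finite unions, finite intersections,
projections and polynomial preimages.

We study the function field $K=k(B)$ of a smooth, projective,
geometrically irreducible curve $B$ over a field $k$. Recall that $k$ is
{\it large} if the $k$-points are Zariski dense on every irreducible
$k$-variety that has a smooth $k$-point. For $k$ uncountable, large and
of characteristic 0, Koll\'ar \cite[Thm.4]{kol} proved a dichotomy: either
the members of $\dio(X,\pi)$ depend on at most $\dim X$ parameters, or
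they have arbitrarily many moving poles. As a consequence, $k[t]$ is not
diophantine in $k(t)$. Further applications are in \cite{gpp}.

In characteristic $p$, recent work shows that the diophantine subsets of
$\F_q(B)$ are exactly the recursively enumerable ones. This is due to
Pasten and Vidaux \cite{pv} for $q\equiv 3\bmod 4$, and to Fehm
\cite{fehm} for $B=\PP^1$ and any $q$. Fehm also shows that $k[t]$ is
diophantine in $k(t)$ if $k$ is algebraic over $\F_p$. These fields are
countable, so all their subsets fall on the small side of the dichotomy.
The case of uncountable fields was left open.

We determine the role of the characteristic. In characteristic 0 we
sharpen the dichotomy to a statement about each individual function, with
no assumption on the cardinality of $k$. In characteristic $p$ we show
that it fails over every uncountable large field, and we replace it by a
description of all diophantine sets, valid for an arbitrary $k$.
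Koll\'ar's two applications now take the following form.

\begin{cor}\label{ring.cor}
Let $k$ be a large field of infinite transcendence degree over its prime
field and $k\subsetneq R\subset k(B)$ a finitely generated $k$-algebra,
for instance $k[t]\subset k(t)$. Then $R$ is diophantine in $k(B)$ iff
$\chr k>0$.
\end{cor}

\begin{cor}\label{field.cor}
Let $k$ be as above and $k\subsetneq K_1\subsetneq k(B)$ a field. Then
$K_1$ is diophantine in $k(B)$ iff $\chr k>0$.
\end{cor}

In positive characteristic the assumption on the transcendence degree is
not needed. To state the theorems we fix some terminology.

\begin{say}[Parameters and poles]
Assume that $B$ is defined over a subfield $k_0\subset k$. A function
$f\in k(B)$ is a $k$-point of the $k_0$-scheme of morphisms $B\to\PP^1$.
The residue field of the underlying point is the smallest field
$k_0\subset k_1\subset k$ with $f\in k_1(B)$. Its transcendence degree
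over $k_0$ is denoted by $\td(f/k_0)$. If $f$ is a polynomial in a
nonconstant $u\in k_0(B)$, then $k_1$ is generated by the coefficients.

We write $\pole(f)$ for the polar divisor of $f$ and $\deg f$ for its
degree. Thus $\pole(f)$ is a point of the symmetric power $S^{\deg f}B$.
Set $\Pole(D):=\{\pole(f):f\in D\}$. As in \cite{kol},
$r\cdot S^mB\subset S^{rm}B$ is the locus of $r$-fold multiples.
\end{say}

\begin{say}[Enumerable sets]\label{enum.say}
By a {\it system} we mean a finite set of polynomial equations with integer
coefficients. For a field $L$, call $D\subset L^n$ {\it enumerable over $L$}
if there are a finite tuple $a$ of elements of $L$ and a recursively
enumerable set $\mathcal F$ of systems such that
$$
D=\bigcup_{F\in\mathcal F}\{x\in L^n: F(a,x,y)=0
\mbox{ has a solution $y$ in $L$}\}.
$$
Neither the degrees nor the number of unknowns $y$ need be bounded.
A sequence of sets $D_m\subset L^{n_m}$ is {\it uniformly enumerable} if
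one tuple $a$ serves for every $m$ and
$\{(m,F):F\in\mathcal F_m\}$ is recursively enumerable. For algebraically
closed $L$, the enumerable sets are the unions of recursively enumerable
lists of constructible sets defined over one finitely generated subfield.

Fix $t\in K$ such that $K/k(t)$ is finite and separable, and a basis
$\omega_1,\dots,\omega_d$ of this extension. For $D\subset K$ let
$C_m(D)\subset k^{(d+1)(m+1)}$ be the set of coefficient vectors of those
$P_0,\dots,P_d\in k[t]$ of degree $\leq m$ for which
$$
P_0\neq 0\qtq{and}(P_1\omega_1+\cdots+P_d\omega_d)/P_0\in D.
$$
\end{say}

\begin{thm}\label{zero.thm}
Let $k$ be any large field of characteristic 0 and $k_0\subset k$ a subfield.
Assume that $B$ is defined over $k_0$ and $\pi:X\to\A^1$ over $k_0(B)$.
Set $D:=\pi\bigl(X(k(B))\bigr)$. Then, for every $f\in D$,
\begin{enumerate}
\item either $\td(f/k_0)\leq\dim X$,
\item or there is an $r>0$ and, for every $m$ in an infinite arithmetic
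progression, a morphism $\rho_m:T_m\to S^{\deg f+rm}B$ from a smooth,
irreducible $k$-variety such that
\begin{enumerate}
\item $T_m(k)$ is Zariski dense in $T_m$,
\item $\rho_m\bigl(T_m(k)\bigr)\subset\Pole(D)$, and
\item $\pole(f)+r\cdot S^mB$ lies in the Zariski closure of
$\rho_m\bigl(T_m(k)\bigr)$.
\end{enumerate}
\end{enumerate}
\end{thm}

This is obtained by refining Koll\'ar's argument. The next theorem, which
is the main result, needs a different method.

\begin{thm}\label{p.thm}
Let $k$ be any field of characteristic $p>0$ and $K$ the function field of
a geometrically integral curve over $k$.
\begin{enumerate}
\item A subset of $K^n$ is diophantine iff it is enumerable over $K$.
\item There is a number $n_0=n_0(K)$ such that every diophantine subset of
$K$ is of the form $\dio(X,\pi)$ with $\dim X\leq n_0$.
\item Assume that $k$ has finite transcendence degree over a large or a
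finite subfield; for instance, $k$ is large. Then $D\subset K$ is
diophantine iff the sets $C_m(D)$ are uniformly enumerable over $k$.
\end{enumerate}
\end{thm}

\begin{say}[Proof of the Corollaries]\label{cor.pf}
Let $\chr k>0$. If $A\subset K$ is diophantine, then the subring and the
subfield generated by $A$ are enumerable, hence diophantine by
(\ref{p.thm}.1). By (\ref{const.lem}), $k$ is diophantine in $K$. Since
$R$ and $K_1$ are generated by $k$ and finitely many further elements,
they are diophantine.

Let $\chr k=0$ and assume that $D=\dio(X,\pi)$ equals $R$ or $K_1$. Pick a
nonconstant $u\in D$ and a finitely generated $k_0\subset k$ over which
$B,u,X,\pi$ are defined. With $n=\dim X$ and $c_0,\dots,c_n\in k$
algebraically independent over $k_0$, the function $f=\sum c_iu^i\in D$ has
$\td(f/k_0)=n+1$. By (\ref{zero.thm}) there is an $e>0$ such that
$\pole(f)+e[b]$ is in the closure of $\Pole(D)$ for every $b\in B(\bar k)$.

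If $D=R$, then all divisors in this closure are supported on a fixed finite
set, a contradiction. If $D=K_1=k(B_1)$, they are all pull-backs from
$B_1$. But for general $b$ the divisor $\pole(f)+e[b]$ contains only one
point of the fiber of $B\to B_1$ through $b$, again a contradiction.\qed
\end{say}

\begin{say}[Comparison with the original dichotomy]
To recover \cite[Thm.4]{kol} from (\ref{zero.thm}), let $k$ be uncountable
and $k_0$ finitely generated. If every $f\in D$ satisfies
(\ref{zero.thm}.1), then $D$ is covered by the $k_0$-subvarieties of
dimension $\leq\dim X$ of the space of functions, and there are only
countably many of these. This is Koll\'ar's first alternative.

Otherwise (\ref{zero.thm}.2) holds for some $f$ and all $m=m_0+m_1m'$.
Add to $\pole(f)$ a fixed member of $r\cdot S^{m_0}B$ and replace $r$ by
$rm_1$. This gives his second alternative; that $D$ is then infinite
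dimensional follows from \cite[Lem.24]{kol}.
\end{say}

\begin{exmp}
In (1--3), $k$ is a large field of characteristic $p$.

(1) By (\ref{p.thm}.3), for every recursively enumerable set $M$ of
natural numbers, the polynomials whose degree lies in $M$ form a diophantine
subset of $k(t)$. For $k$ uncountable and $M$ the set of squares, this set
is infinite dimensional, its poles do not move, and its degrees contain no
infinite arithmetic progression.

(2) The polynomials of degree $\leq m$ form a set of dimension $m+1$ which,
by (\ref{p.thm}.2), is defined by a variety of dimension $\leq n_0$.
So the bound by $\dim X$ fails even among finite dimensional sets.

(3) Let $V$ be a geometrically integral $k$-variety with $\dim V>0$.
A separating transcendence basis gives a tower of fields from $k$ to $k(V)$
in which each step is the function field of a geometrically integral curve.
Thus (\ref{p.thm}.1) applies to $k(V)$. So does the proof of
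(\ref{const.lem}), if the genus of the curve $C$ used there exceeds the
geometric genus of every step. Hence {\it every} field between $k$ and
$k(V)$ is diophantine in $k(V)$. This answers Bogomolov's question on
diophantine subfields (cf.\ \cite[Conj.10]{kol}) for these extensions.

(4) Some assumption on $k$ is needed in (\ref{p.thm}.3). If
$k=\F_p(x_1,x_2,\dots)$, then neither $k$ nor $k[t]$ is diophantine in
$k(t)$. Indeed, the coefficients of any given equations are fixed by the
automorphism $x_i\mapsto x_i+1/t$ for $i\gg 0$.
\end{exmp}

In characteristic 0 the picture is still incomplete. We do not remove the
largeness assumption, and (\ref{zero.thm}) is empty when $k$ is algebraic
over $k_0$. In particular, the following is not settled here.

\begin{ques}
Is $k[t]$ diophantine in $k(t)$ for $k=\Q$ or $k=\bar\Q$?
\end{ques}

\begin{say}\label{plan.say}
The proof of (\ref{p.thm}) is based on storing a sequence of functions in
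a single function. Let $t$ be as in (\ref{enum.say}) and $q>2$ a power of $p$.
For $a_0,a_1,\ldots\in K$, almost all zero, set
$$
\langle a_0,a_1,\dots\rangle:=\sum_{i\geq0}\bigl(ta_i^q\bigr)^{q^i}
=ta_0^q+\langle a_1,a_2,\dots\rangle^q .
$$
Let $\Seq\subset K$ be the set of these {\it codes}. Since $t$ is not a
$p$th power, $1$ and $t$ are linearly independent over $K^q$. So a code
determines its sequence.

The key point (\ref{code.prop}) is that, for suitable $q$, three explicit
equations define $\Seq$ up to additive constants. Next we observe that a
quadratic form vanishes on all terms of a tuple of sequences iff its value on
their codes is again a code. This lets us impose unboundedly many equations
at once (\ref{chain.prop}), and so simulate computations over $K$.

Describing a whole computation by conditions on digits is familiar from
the solution of Hilbert's 10th problem, especially from \cite{jm}. The use
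of telescoping in Artin--Schreier equations goes back to Pheidas \cite{phe}.
The estimate (\ref{pole.lem}) is of the kind used for wound unipotent groups,
cf.\ \cite{oes}, and the machines are a variant of those of \cite{bss}.
The results of \cite{fehm,pv} are not used.

For (\ref{zero.thm}) we prove (\ref{rc.prop}), a pointwise form of
\cite[Prop.12]{kol}, using bend and break as in \cite{ghms,kol}. Then we
apply Koll\'ar's result on deformations of combs.
\end{say}

\begin{prop}\label{code.prop}
Let $K$ be as in (\ref{p.thm}). For every sufficiently large power $q$
of $p$ there is a diophantine set $E\subset K$ such that
\begin{enumerate}
\item for all $a,g\in K$ we have $ta^q+g^q\in E$ iff $g\in E$, and
\item $\Seq\subset E\subset\Seq+k$.
\end{enumerate}
\end{prop}

\begin{prop}\label{chain.prop}
Let $K$ be as in (\ref{p.thm}) and let $A\subset K^n$ and
$R\subset K^n\times K^n$ be diophantine. Then the set of those $\xi\in K^n$
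for which there is a chain
$$
\xi=x_0,x_1,\dots,x_e\qtq{with} e\geq 0,\quad
(x_i,x_{i+1})\in R\mbox{ for }i<e,\quad x_e\in A
$$
is diophantine.
\end{prop}

\begin{prop}\label{rc.prop}
Let $k_0\subset k$ be fields of characteristic 0, with $B$ defined over
$k_0$ and $\pi:X\to\A^1$ over $k_0(B)$. Let $x\in X(K)$ satisfy
$\td(\pi(x)/k_0)>\dim X$. Then there are
\begin{enumerate}
\item a smooth, projective, rationally connected $K$-variety $Z$ with a
nonconstant morphism $\phi:Z\to\PP^1$,
\item an open set $Z^0\subset Z$ and a morphism $\iota:Z^0\to X_K$ with
$\pi\circ\iota=\phi|_{Z^0}$, and
\item a point $z\in Z^0(K)$ with $\iota(z)=x$.
\end{enumerate}
\end{prop}

From here through (\ref{p.pf}), $K/k$ is as in (\ref{p.thm}). Thus $k$ is
algebraically closed in $K$, but it may be imperfect. Places of $K/k$ are
identified with their normalized valuations $v$, and $\OO_v$ is the
valuation ring.

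\begin{say}[Higher derivations]\label{der.say}
Choose a $p$-basis $\Gamma$ of $k$; it is empty if $k$ is perfect. As
$K/k(t)$ is finite and separable, $\Gamma\cup\{t\}$ is a $p$-basis of $K$.
So, for every power $q$ of $p$, each $x\in K$ is uniquely a polynomial over
$K^q$ in the elements of $\Gamma\cup\{t\}$, of degree $<q$ in each of them.

Fix $\gamma\in\Gamma\cup\{t\}$. Substituting $\gamma+\eps$ for $\gamma$
defines a $K^q$-algebra homomorphism $K\to K[\eps]/(\eps^q)$. These are
compatible as $q$ grows, and give a ring homomorphism
$$
\theta^\gamma:K\to K[[\eps]],\qquad
\theta^\gamma(x)=\sum_{j\geq0}\partial^\gamma_j(x)\,\eps^j,\qquad
\partial^\gamma_0(x)=x.
$$
Note that $\theta^\gamma(k)\subset k[[\eps]]$, since $k=k^q[\Gamma]$ for all
$q$, and that $\partial_j^\gamma$ is $K^q$-linear for $j<q$. For $x\neq 0$,
the largest $j<q$ with $\partial^\gamma_jx\neq0$ is the degree in $\gamma$ of
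the polynomial representing $x$. Therefore $x\in K^q+tK^q$ iff
$$
\partial^t_jx=0\ \mbox{ for }2\leq j<q,\qtq{and}
\partial^\gamma_jx=0\ \mbox{ for }\gamma\in\Gamma,\ 1\leq j<q.
\eqno{(\ref{der.say}.1)}
$$
\end{say}

\begin{lem}\label{der.lem}
There are an integer $c\geq1$ and a finite set $\Sigma$ of places, containing
the zeros and poles of $t$, such that for all $\gamma$, $j$ and $x\in K$,
\begin{enumerate}
\item $v(\partial_j^\gamma x)\geq v(x)-cj$ and
$v(t^j\partial_j^\gamma x)\geq v(x)-cj$ for every $v$, and
\item $\partial_j^\gamma(\OO_v)\subset\OO_v$ for $v\notin\Sigma$.
\end{enumerate}
\end{lem}

Proof. For each of $s=t$ and $s=1/t$, choose finitely many generators over
$k[s]$ of the integral closure $A_s$ of $k[s]$ in $K$. Given $v$, take $s=t$
if $v(t)\geq0$ and $s=1/t$ otherwise. Then $\OO_v$ is a localization of $A_s$.
Write $\theta=\theta^\gamma$. We have $\theta(k[s])\subset k[s][[\eps]]$;
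for $s=1/t$ and $\gamma=t$, use $\theta(s)=s/(1+s\eps)$.

Let $\xi$ be one of the generators, $G\in k[s][T]$ its minimal polynomial
and $\delta:=G'(\xi)\neq0$. Applying $\theta$ to the coefficients of $G$ gives
a polynomial $G+\eps H$ with $H\in\OO_v[[\eps]][T]$, and $\theta(\xi)$ is its
only root in $K[[\eps]]$ with constant term $\xi$. Substitute
$\eps=\delta^2\eta$ and $T=\xi+\delta Y$, and divide by $\delta^2$. The
equation becomes
$$
Y+Y^2G_2(Y)+\eta H(\xi+\delta Y)=0\qtq{with}G_2\in\OO_v[Y].
$$
By Hensel's lemma it has a root in $\eta\,\OO_v[[\eta]]$. Hence
$\theta(\xi)\in\OO_v[[\eps/\delta^2]]$.

Let $e_v$ be the maximum of $2v(\delta)$ over the generators. It is
independent of $\gamma$ and vanishes for almost all $v$. Let $\varpi$ be a
uniformizer at $v$. We have shown that $\theta$ maps $A_s$ into
$\OO_v[[\eps/\varpi^{e_v}]]$. The same follows for $\OO_v$, since a series
whose constant term is a unit is invertible. Consequently $\theta(x)/x$ is a
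unit of $\OO_v[[\eps/\varpi^{e_v+1}]]$ for $x\in\OO_v^*$ and for $x=\varpi$,
and so for every $x\in K^*$. That is,
$v(\partial_j^\gamma x)\geq v(x)-(e_v+1)j$. Now set
$$
\Sigma:=\{v:e_v+|v(t)|>0\}\qtq{and}c:=1+\max_v\bigl(e_v+|v(t)|\bigr).\qed
$$

\begin{lem}\label{pole.lem}
Let $r\geq1$ and let $q>2$ be a power of $p$ with $q\geq 2cr$. Let
$$
x=z^q+tw_1^q+\cdots+t^rw_r^q\qtq{where}z,w_i\in K.
$$
If $z$ has a pole of order $\mu>0$ at $v$, then both $x$ and $x-z$ have a pole
of order $\geq q\mu/2$ at $v$.
\end{lem}

Proof. Since $r<q$, there is an identity of polynomials
$$
\sum_{j=0}^r\partial^t_j(x)\,\eps^j=z^q+\sum_{i=1}^r(t+\eps)^iw_i^q .
$$
Setting $\eps=-t$ gives $z^q=\sum_{j\leq r}(-t)^j\partial_j^tx$. By
(\ref{der.lem}.1), $-q\mu\geq v(x)-cr$, and so
$v(x)\leq-q\mu/2<v(z)$. Hence $v(x-z)=v(x)$.\qed

\begin{say}[Proof of (\ref{code.prop})]\label{code.pf}
Let $c,\Sigma$ be as in (\ref{der.lem}) and let $\sigma$ be the sum of the
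degrees of the places in $\Sigma$. Choose powers $N_0$ and $q$ of $p$ with
$$
N_0>2+4c(\sigma+1)\qtq{and}q\geq2c(pN_0+1).
$$
Let $E$ be the set of those $f\in K$ for which the equation
$$
f=y^q-y+tw^q \eqno{(\ref{code.pf}.1)}
$$
and, for each $N\in\{N_0,pN_0\}$, the equation
$$
f^{N+1}=z^q-z+tw_1^q+t^Nw_2^q+t^{N+1}w_3^q \eqno{(\ref{code.pf}.2)}
$$
are solvable in $K$. The three equations have separate unknowns.
The set $E$ is diophantine and contains 0.

The values of each right hand side form an additive group, modulo which
$h^q\equiv h$ for every $h\in K$. If $f=ta^q+g^q$ then, as $N$ is a power of $p$,
$$
f^{N+1}=(g^{N+1})^q+t(ag^N)^q+t^N(a^Ng)^q+t^{N+1}(a^{N+1})^q .
$$
So $f\equiv g$ and $f^{N+1}\equiv g^{N+1}$ modulo the respective groups. This
proves (\ref{code.prop}.1), and $\Seq\subset E$ follows.
For the other inclusion we need the following.

\medskip
{\it Claim.} If $f\in E$ and (\ref{code.pf}.1) holds with $y\notin k$, then
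$\deg f\geq q/2$ and $f\in K^q+tK^q$.
\medskip

As $y$ has a pole, (\ref{pole.lem}) gives $\deg f\geq q/2$.
Moreover, every pole $v\notin\Sigma$ of $f$ has order $\geq q/2$. If $y$ has a
pole at $v$, this is (\ref{pole.lem}); if not, then $v(f)=v(tw^q)=qv(w)$.
Let $\Delta$ be the reduced divisor supported on $\Sigma$ and on the poles
of $f$. We get
$$
\deg\Delta\leq\sigma+\tfrac2q\deg f\leq\tfrac2q(\sigma+1)\deg f .
\eqno{(\ref{code.pf}.3)}
$$

Assume that $f\notin K^q+tK^q$, so one of the conditions (\ref{der.say}.1)
fails. We find $\gamma$, $0<j<q$ and $N\in\{N_0,pN_0\}$ such that
$\partial:=\partial_j^\gamma$ satisfies
$$
\partial f\neq0,\qquad \partial(f^{N+1})=f^N\partial f,\qquad
\partial(t^i)=0\ \mbox{ for }i\in\{0,1,N,N+1\}.
\eqno{(\ref{code.pf}.4)}
$$
Suppose first that a condition fails for some $\gamma\in\Gamma$. Take the least
$j\geq1$ with $\partial_j^\gamma f\neq0$ and $N=N_0$. Then
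$\theta^\gamma(t)=t$ and
$\theta^\gamma(f)\equiv f+(\partial f)\eps^j$ modulo $\eps^{j+1}$.
Since $N+1=1$ in $K$, (\ref{code.pf}.4) follows.

Otherwise take $\gamma=t$ and the least $j\geq2$ with $\partial_j^tf\neq0$.
The sets $\{N,N+1\}$ for our two values of $N$ are disjoint, so we can choose
$N$ with $j\notin\{N,N+1\}$. Writing $f'=\partial_1^tf$, we have
$$
\theta^t(f^{N+1})\equiv
\bigl(f^N+(f')^N\eps^N\bigr)\bigl(f+f'\eps+(\partial f)\eps^j\bigr)
\mod\eps^{j+1},
$$
and the coefficient of $\eps^j$ is $f^N\partial f$. For
$i\in\{0,1,N,N+1\}$, only $1,\eps,\eps^N,\eps^{N+1}$ can occur in
$(t+\eps)^i$. So (\ref{code.pf}.4) holds in this case too.

Apply the $K^q$-linear map $\partial$ to (\ref{code.pf}.1) and to
(\ref{code.pf}.2) for this $N$. We obtain $\partial f=-\partial y$ and
$f^N\partial f=-\partial z$. Therefore
$$
f^N=\partial z/\partial y,\qtq{and so}
N\deg f\leq\deg(\partial y)+\deg(\partial z).
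\eqno{(\ref{code.pf}.5)}
$$
Let $h$ be $y$ or $z$. By (\ref{pole.lem}), every pole of $h$ is a pole of $f$
and
$$
\deg h\leq\tfrac2q(N+1)\deg f\leq\deg f.
$$
By (\ref{der.lem}), $\pole(\partial h)\leq\pole(h)+cj\Delta$. Since $j<q$,
(\ref{code.pf}.3) gives
$$
\deg(\partial h)\leq\bigl(1+2c(\sigma+1)\bigr)\deg f .
$$
Now (\ref{code.pf}.5) yields $N\leq2+4c(\sigma+1)$, against the choice of
$N_0$. The Claim is proved.

Finally we show by induction on $\deg f$ that every $f\in E$ is in $\Seq+k$.
If (\ref{code.pf}.1) holds with $y\in k$, then
$f\in\langle w,0,\dots\rangle+k$. Otherwise, by the Claim, $\deg f>0$ and
$f=ta^q+g^q$. Here $g\in E$ by (\ref{code.prop}.1), and
$\deg g\leq\frac2q\deg f<\deg f$ by (\ref{pole.lem}). By induction,
$g=\langle a_1,a_2,\dots\rangle+b$ with $b\in k$. Then
$f=\langle a,a_1,a_2,\dots\rangle+b^q$.\qed
\end{say}

From now on $q$ and $E$ are fixed. Codes and $q$th powers of vectors are
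taken coordinatewise.

\begin{lem}\label{quad.lem}
Let $Q$ be a quadratic form over $\F_p$ in $l$ variables and
$f=\langle a_0,a_1,\dots\rangle+b$, where $a_i\in K^l$ and $b\in k^l$.
\begin{enumerate}
\item If $Q(f)\in E$, then $Q(a_i)=0$ for every $i$.
\item If $b=0$ and $Q(a_i)=0$ for every $i$, then $Q(f)\in E$.
\end{enumerate}
\end{lem}

Proof. Let $k'$ be the perfect closure of $k$ and $L=k'K$. As $L/k'(t)$ is
separable, $t\notin L^p$. Thus $1,t,t^2$ are linearly independent over $L^q$.
Set $f_i:=\langle a_i,a_{i+1},\dots\rangle+b^{1/q^i}$, a vector with entries
in $L$. Then $f_0=f$ and $f_i=ta_i^q+f_{i+1}^q$. With
$\beta(x,y):=Q(x+y)-Q(x)-Q(y)$ we get
$$
Q(f_i)=t^2Q(a_i)^q+t\beta(a_i,f_{i+1})^q+Q(f_{i+1})^q .
\eqno{(\ref{quad.lem}.3)}
$$
In case (2) the $f_i$ have entries in $K$ and vanish for $i\gg0$. So $Q(f)$
is the code of the sequence $\beta(a_i,f_{i+1})$.

In case (1), $Q(f)\in\Seq+k$. As above, there are $g_i\in L$ and $h_i\in K$
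with $g_0=Q(f)$ and $g_i=th_i^q+g_{i+1}^q$. If $Q(f_i)=g_i$, then comparing
coefficients in (\ref{quad.lem}.3) gives $Q(a_i)=0$ and $Q(f_{i+1})=g_{i+1}$.
We conclude by induction on $i$.\qed

\begin{say}[Proof of (\ref{chain.prop})]\label{chain.pf}
Treat the coefficients of the equations of $A$ and $R$ as additional
coordinates which $R$ leaves unchanged. The set in question is a fiber of the
one obtained from the new data. So we may assume that $A$ and $R$ are defined
by equations over $\F_p$.

Consider the following condition on $(x,u',x')\in K^n\times K\times K^n$:
$$
x\in A,\qtq{or}u'=1\mbox{ and }(x,x')\in R.
\eqno{(\ref{chain.pf}.1)}
$$
It is equivalent to the solvability of finitely many equations over $\F_p$ in
some unknowns $y=(y^1,\dots,y^l)$. Adding unknowns for products, we may assume
that these have degree $\leq2$. Homogenize them with a new variable $u$. We get
quadratic forms $Q_\lambda$ over $\F_p$ such that (\ref{chain.pf}.1) holds iff
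some $y\in K^l$ satisfies $Q_\lambda(1,x,u',x',y)=0$ for all $\lambda$.

We claim that a chain starting at $\xi$ exists iff there are
$\mathbf u\in E$, $\mathbf x\in E^n$ and $\mathbf y\in E^l$ such that
$$
Q_\lambda\bigl(t+\mathbf u^q,\ t\xi^q+\mathbf x^q,\
\mathbf u,\ \mathbf x,\ \mathbf y\bigr)\in E\qtq{for every}\lambda .
\eqno{(\ref{chain.pf}.2)}
$$
This is a diophantine condition on $\xi$.

Assume that (\ref{chain.pf}.2) holds. By (\ref{code.prop}.2), up to additive
constants from $k$,
$$
\mathbf u=\langle u_1,u_2,\dots\rangle,\quad
\mathbf x=\langle x_1,x_2,\dots\rangle,\quad
\mathbf y=\langle y_0,y_1,\dots\rangle .
\eqno{(\ref{chain.pf}.3)}
$$
Put $u_0=1$ and $x_0=\xi$. Up to constants, the first two arguments in
(\ref{chain.pf}.2) are $\langle u_0,u_1,\dots\rangle$ and
$\langle x_0,x_1,\dots\rangle$. So (\ref{quad.lem}.1) gives
$$
Q_\lambda(u_i,x_i,u_{i+1},x_{i+1},y_i)=0\qtq{for all}i,\lambda .
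\eqno{(\ref{chain.pf}.4)}
$$
Almost all $u_i$ are 0, so there is a least $e\geq0$ with $u_{e+1}\neq1$.
For $i\leq e$ we have $u_i=1$, hence $(x_i,u_{i+1},x_{i+1})$ satisfies
(\ref{chain.pf}.1). In particular $x_e\in A$. Cutting off the sequence
$x_0,x_1,\dots$ at its first member in $A$, we get a chain.

Conversely, given a chain, set $u_i=1$ for $i\leq e$, and let $u_i,x_i,y_i$ be
zero for $i>e$. For $i\leq e$ we can choose $y_i$ such that
(\ref{chain.pf}.4) holds, and for $i>e$ it holds trivially. By
(\ref{quad.lem}.2), the codes (\ref{chain.pf}.3) satisfy
(\ref{chain.pf}.2).\qed
\end{say}

\begin{say}[Machines over $K$]\label{machine.say}
A {\it machine} has finitely many states, some of them accepting, and finitely
many two-way infinite tapes, each with a head. Every cell holds an element of
$K$, and almost all of them are 0. Each state prescribes one of the following
actions, as well as the next state.
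\begin{enumerate}
\item Move one of the heads by one cell.
\item Overwrite a scanned cell with a given element of $K$, or with the sum or
the product of two scanned cells.
\item Overwrite a scanned cell with an arbitrary element of $K$ (a {\it guess}).
\item Test whether a scanned cell is 0; the next state depends on the answer.
\end{enumerate}
An input $x\in K^n$ is written on the first tape. It is {\it accepted} if some
run reaches an accepting state.

The set of accepted inputs is diophantine. To see this, represent the states by
distinct powers of $t$. Represent a tape with entries $a_i$, where $a_0$ is
being scanned, by
$$
(f,a,g):=\bigl(\langle a_{-1},a_{-2},\dots\rangle,\ a_0,\
\langle a_1,a_2,\dots\rangle\bigr)\in K^3.
$$
Moving the head to the right turns this into the unique triple $(f',a',g')$ with
$$
f'=ta^q+f^q\qtq{and}g=t(a')^q+(g')^q,
$$
and similarly to the left. The actions (2--4) involve only the middle entries
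and the state, and are visibly diophantine. Thus configurations are represented
by points of a fixed $K^l$, and there is a diophantine relation
$R\subset K^l\times K^l$ that relates each configuration to its successors and
to nothing else. Let $A\subset K^l$ consist of the points whose state
coordinate is accepting. The initial configuration is a polynomial function of
the input, so (\ref{chain.prop}) gives the assertion.
\end{say}

\begin{say}[Proof of (\ref{p.thm})]\label{p.pf}
(1) Diophantine sets are clearly enumerable. Conversely, let $D$ be given by
$a$ and $\mathcal F$ as in (\ref{enum.say}). Using only the entries 0 and 1, a
machine over $K$ can run any Turing machine and guess bits. So there is a
machine that, on input $x$, writes down $a$, enumerates $\mathcal F$, and stops
the enumeration at a member $F$ of its choice. It then guesses as many elements
$y_i\in K$ as $F$ has unknowns and evaluates the polynomials $F(a,x,y)$ one
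monomial at a time. It accepts if all the values are 0. The accepted set is
$D$, which is therefore diophantine by (\ref{machine.say}).

(2) Let $F_e(a_1,\dots,a_{s_e},x,y)$, $e=1,2,\dots$, be an effective list of all
systems with one variable $x$ and any number of parameters $a_i$ and unknowns
$y_i$. Let $U\subset K^2$ be the set of pairs
$$
\bigl(\langle t^e,a_1,\dots,a_{s_e},0,\dots\rangle,\ x\bigr)
$$
for which $F_e(a,x,y)=0$ is solvable in $K$. It is enumerable, hence
diophantine by (1), say with $n_0-1$ unknowns. The first entry determines $e$
and $a$, so every diophantine subset of $K$ is a fiber of $U$. It is thus the
image of a subvariety of $\A^{n_0}$.

(3) Let $D$ be defined by equations $F(x,y)=0$ over $K$. Express 1, the
coefficients of $F$ and the products $\omega_i\omega_j$ in the basis
$\omega_1,\dots,\omega_d$. Only finitely many elements of $k$ occur in these
expressions; they form our tuple $a$. Write $x$ and the $y_i$ as in
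(\ref{enum.say}), with undetermined polynomials of degree $\leq m$ for $x$ and
$\leq m'$ for the $y_i$. Require the denominators to be nonzero, clear them, and
compare the coefficients of the $t^j\omega_i$. This gives a system with
parameters $a$, computable from $m$ and $m'$. The union over $m'$ of the sets
that these systems define over $k$ is $C_m(D)$. So the $C_m(D)$ are uniformly
enumerable.

Conversely, assume that they are. We have $x\in D$ iff $P_0x=\sum P_i\omega_i$
for some $m$ and some $(P_0,\dots,P_d)\in C_m(D)$. By (\ref{const.lem}), $k$ has
a diophantine definition in $K$. Imposing it on every variable of the systems
that enumerate the $C_m(D)$ shows that $D$ is enumerable over $K$. Now apply
(1).\qed
\end{say}

We turn to characteristic 0.

\begin{say}[Results on rational curves]\label{rc.say}
The following three facts are used. All fields have characteristic 0, and
rational connectedness and uniruledness are meant geometrically.

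(1) {\it Bend and break} \cite[Lem.3.2]{ghms}, \cite[17]{kol}. Let $Y\to B$ be a
proper morphism over an algebraically closed field. If a nonconstant
1-parameter family of sections passes through a fixed point $y\in Y$, then $y$
lies on a rational curve contained in a fiber.

(2) {\it The MRC fibration} \cite[Sec.IV.5]{rc-book}, \cite[Cor.1.4]{ghs}. Let $V$
be a smooth, projective, geometrically irreducible variety over a field $L$.
There are a dense open set $U\subset V$ and a smooth, projective, surjective
$L$-morphism $w:U\to W$ with rationally connected fibers such that $W$ is not
uniruled. (It may be a point.)

(3) {\it Deformation of combs} \cite[Prop.13]{kol}. Let $\mathcal Z$ be a smooth,
projective $k$-variety and $\phi:\mathcal Z\to B\times\PP^1$ a dominant morphism.
Assume that $\mathcal Z\to B$ has a section $\zeta$ and a rationally connected
generic fiber. Then there is an $r>0$ with the following property. For every
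$m$ in an infinite arithmetic progression there are a smooth, irreducible
$k$-variety $S_m$ with a $k$-point and a dominant rational map
$\zeta_m:S_m\times B\dashrightarrow\mathcal Z$ over $B$ such that, for all
$b_i\in B(\bar k)$, the cycle
$$
[\phi\circ\zeta(B)]+r\sum_{i=1}^m[\{b_i\}\times\PP^1]
$$
is in the closure of the image of $S_m$ in the Chow variety of $B\times\PP^1$.
\end{say}

\begin{say}[Proof of (\ref{rc.prop})]
Replacing $k_0$ by its algebraic closure in $k$ does not affect the assumption.
Then $K$ is a regular extension of $K_0:=k_0(B)$. Next replace $X$ by the reduced
closure of the image of $x:\operatorname{Spec}K\to X$. Now $x$ corresponds to an
embedding $K_0(X)\subset K$. In particular $X$ is geometrically irreducible,
and $x$ is a $K$-point of every $K_0$-variety birational to $X$.

Let $V$ be a smooth, projective model of $X$ on which $\pi$ is a morphism to
$\PP^1$, and take $w:U\to W$ as in (\ref{rc.say}.2). Let $Z$ be the fiber of $w$
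over $w(x)\in W(K)$; it is a base change of the generic fiber. If $\pi$ is
nonconstant on $Z$, we are done: take $\phi=\pi|_Z$ and $z=x$, and let $Z^0$ be
the preimage of a dense open set common to $X$ and $V$.

Assume that $\pi$ is constant on $Z$. Then $\pi=\psi\circ w$ for some
$\psi\in K_0(W)$. Choose a projective $k_0$-variety $Y\to B$ whose generic fiber
is a compactification of $W$. The point $w(x)$ is a $k$-point of the $k_0$-scheme
of sections of $Y\to B$. Let $S$ be the reduced closure of its image. Then
$k_0(S)\subset k$, and $w(x)$ is defined over $k_0(S)(B)$. So is
$\pi(x)=\psi(w(x))$, hence
$$
\dim S\geq\td\bigl(\pi(x)/k_0\bigr)>\dim X\geq\dim W.
$$
Since $w(x)$ lies over the generic point of $W$, the evaluation map
$S\times B\to Y$ is dominant.

Let $\Omega\supset K_0$ be an uncountable algebraically closed field and
$b\in B(\Omega)$ the corresponding geometric generic point. Evaluation at $b$ is
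a dominant morphism $S_\Omega\to Y_b$, and its general fiber is positive
dimensional. By (\ref{rc.say}.1), there is a rational curve in $Y_b$ through a
general point of $Y_b$. But $Y_b$ is birational to $W_\Omega$, which is not
uniruled. This is a contradiction.\qed
\end{say}

\begin{say}[Proof of (\ref{zero.thm})]
Write $f=\pi(x)$ and assume that (\ref{zero.thm}.1) fails. Take $Z,Z^0,\phi,z$
from (\ref{rc.prop}). By resolution of singularities, $\phi$ is the generic fiber
over $B$ of a dominant morphism $\mathcal Z\to B\times\PP^1$, with $\mathcal Z$
smooth and projective over $k$. The point $z$ extends to a section $\zeta$ whose
image in $B\times\PP^1$ is the graph of $f$. Apply (\ref{rc.say}.3).

The map $\zeta_m$ is dominant and its indeterminacy locus has codimension
$\geq2$. So there is a dense open set $T_m\subset S_m$ such that $\zeta_m$ is a
morphism on $T_m\times B$, and every $s\in T_m(k)$ gives a point of $Z^0(K)$.
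The image $f_s$ of this point under $\phi$ is in $D$ by (\ref{rc.prop}.2). Since
$k$ is large and $S_m(k)\neq\emptyset$, the set $T_m(k)$ is dense in $T_m$.

Intersecting with $B\times\{\infty\}$ defines a morphism to a symmetric power of
$B$ on the open set of those cycles that do not contain $B\times\{\infty\}$. It
sends the graph of $f_s$ to $\pole(f_s)$, and the cycle in (\ref{rc.say}.3) to
$\pole(f)+r\sum[b_i]$. The induced morphism
$\rho_m:T_m\to S^{\deg f+rm}B$ therefore satisfies (\ref{zero.thm}.2.a--c).\qed
\end{say}

It remains to define the constants. For large $k$ the next lemma is due to
Koenigsmann \cite{koe}. Its proof uses only part (1) of (\ref{p.thm}).

\begin{lem}\label{const.lem}
Let $K/k$ be as in (\ref{p.thm}), and assume that $k$ has finite transcendence
degree over a subfield $k'$ that is large or finite. Then $k$ is diophantine
in $K$.
\end{lem}

Proof. For $p\nmid n$, the curve $C:=(y^p-y=x^n)$ has genus $(p-1)(n-1)/2$. Choose
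$n$ such that this exceeds the genus of $\bar kK/\bar k$. Over $\bar k$, a curve
cannot dominate a curve of larger genus, even inseparably. Thus $C(K)=C(k)$, and
$$
A:=\{x_1/x_2:(x_1,y_1),(x_2,y_2)\in C(K),\ x_2\neq0\}
$$
is a diophantine subset of $K$ contained in $k$.

If $k'$ is large, then $k'\subset A$. Indeed, for $a\in k'$, the curve
$$
y_1^p-y_1=(ax)^n,\qquad y_2^p-y_2=x^n
$$
is \'etale over the $x$-line and contains the origin. So it has infinitely many
$k'$-points, and only finitely many of them have $x=0$.

In either case, $k$ consists of those elements of $K$ that are algebraic over the
subfield generated by $A$ and a finite transcendence basis of $k/k'$. This set is
enumerable over $K$, hence diophantine by (\ref{p.thm}.1).\qed

\end{document}
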